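\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\aveq}[1]{\left\langle#1\right\rangle_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Non-Gaussian moments of linear statistics]{Non-Gaussian moments of linear statistics of low-lying zeros of Dirichlet $L$--functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes and Rudnick showed that the $m$-th moment of a linear statistic of the scaled zeros of Dirichlet $L$--functions modulo a prime $q$ is asymptotically Gaussian for Fourier support in $|u|<2/m$. They conjectured that higher moments are not Gaussian. For almost all primes $q$ and every $m\geq7$ we compute the moment in a larger range, which is $|u|<9/(4m+4)$ when $m\geq 9$, and find the value given by the unitary group. This proves their conjecture, for almost all primes, for every non-zero test function with Fourier support in $|u|<1/12$. We neither assume the Generalised Riemann Hypothesis nor average over the height.
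\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a non-trivial character to an odd prime modulus $q$, and write the non-trivial zeros of $L(s,\chi)$ as $\frac12+i\gamma_{\chi,j}$. The Generalised Riemann Hypothesis (GRH) is not assumed, so the $\gamma_{\chi,j}$ need not be real. Near the real axis the zeros have mean spacing $2\pi/\log q$, and on this scale they are counted by the linear statistic
\[
W_f(\chi)=\sum_j f\Big(\frac{\log q}{2\pi}\gamma_{\chi,j}\Big).
\]
Following Hughes and Rudnick \cite{HR}, call $f$ \emph{admissible} if it is real and even, $f(x)\ll(1+|x|)^{-1-c}$ for some $c>0$, and $\wh f$ has compact support. Let $\aveq{\,\cdot\,}$ be the average over the $q-2$ non-trivial characters, and let $\mathcal G_m$ be the $m$-th moment of a centered normal variable with variance $\sigma^2=\int|u|\wh f(u)^2\,du$. The main theorem of \cite{HR} is that
\begin{equation}\label{eq:HR}
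\aveq{(W_f-\wh f(0))^m}\to\mathcal G_m\qquad\text{if }\ \supp\wh f\subset(-2/m,2/m).
\end{equation}
For the eigenphases of a large random unitary matrix the same holds in this range, but it fails beyond it. Hughes and Rudnick conjectured that the higher moments of $W_f$ are likewise not Gaussian.

Our aim is to go past $2/m$ for individual prime moduli. Put
\begin{equation}\label{eq:alpham}
\alpha_m=\frac{9}{4m+4}\quad(m\geq9),\qquad \alpha_m=\frac{2.03}{m}\quad(m=7,8),
\end{equation}
so that $\alpha_m>2/m$ and $m\alpha_m\to9/4$. In \S\S\ref{sect:moments}--\ref{sect:main} we prove that if $m\geq7$ and $\supp\wh f\subset(-\alpha_m,\alpha_m)$, then
\[
\aveq{(W_f-\wh f(0))^m}\to C_m(f)
\]
as $q\to\infty$ through a set of primes of relative density one (Theorem~\ref{thm:main}). The limit is $\mathcal G_m$ plus an explicit correction, which comes from congruences between unequal products of primes. In \S\ref{sect:rmt} we check that $C_m(f)$ is the moment predicted by the unitary group.

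In \S\ref{sect:application} we deduce the conjecture for almost all primes and every admissible $f\neq0$ with $\alpha=\max\supp\wh f<1/12$. The first $2\lfloor1/\alpha\rfloor+1$ moments are Gaussian, and the next is strictly smaller than the Gaussian one.

Earlier results past \eqref{eq:HR} concern larger families. The closest is due to Chandee and Lee \cite{CL}, who obtain the $n$-level densities for total support less than $4$, off-diagonal terms included. Their range is longer than ours, but they assume GRH, average smoothly over all moduli, and also average over a shift in height. They raise the problem of removing this last average. Without it, Drappeau, Pratt and Radziwi{\l}{\l} \cite{DPR} treat the first moment for support less than $2+50/1093$, again on average over all moduli. For orthogonal families of cusp forms, non-Gaussian moments were found under GRH by Hughes and Miller \cite{HM}.

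When the two sides of the congruence are not too different in size we use the circle method, as Goldston and Vaughan \cite{GV} did for the variance of primes in progressions. On the major arcs we bound one prime factor pointwise and the others in mean square, in the manner of Matom\"aki and Radziwi{\l}{\l} \cite{MR}. The pointwise bound rests on the recent theorem of OpenAI \cite{QRH} that no Dirichlet $L$--function vanishes in $\Re s>7/8$. When one side is short we use the dispersion method, arranged as in Fouvry \cite{Fou} and Bombieri, Friedlander and Iwaniec \cite{BFI}, with bounds for sums of Kloosterman sums \cite{DI,DPR,Pas}. The two methods are made to meet by removing the major arcs from the short side first, which lowers its additive energy.

We do not prove the result for every prime $q$, where one faces a binary additive problem for products of primes. Nor do we improve \eqref{eq:HR} for $m\leq6$, since our dispersion estimate needs a prime factor below $q^{1/3}$.

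Our conventions are $e(x)=e^{2\pi ix}$ and $\wh f(u)=\int f(x)e(-xu)\,dx$. From now on $q$ runs over the primes in $(Q,2Q]$, $\E_q$ is the average over them, and $L=\log Q$. We write $X\lesssim Y$ if $X\ll_\eps Q^\eps Y$ for all $\eps>0$, and call a quantity negligible if it is $O(Q^{-A})$ for all $A$. The constant $\eta>0$ is small in terms of $m$ and the support, and $\delta>0$ denotes a constant, depending on $\eta$, which may change from line to line. For a sequence $a$, we put $S_a(\theta)=\sum_na_ne(n\theta)$ and write $\|a\|$ for its $\ell^2$ norm. The symbol $*$ means Dirichlet convolution for sequences and additive convolution for functions on the line.

\section{The moments of $W_f$}\label{sect:moments}

Let $\Phi(u)=\operatorname{sgn}(u)\wh f(u)$, and define
\begin{equation}\label{eq:Cm}
C_m(f)=\mathcal G_m-(-1)^m\sum_{\substack{2l+j+j'=m\\ l\geq0,\ j,j'\geq1}}\frac{m!}{l!\,j!\,j'!}\Big(\frac{\sigma^2}2\Big)^l\int_1^\infty(u-1)\Phi^{*j}(u)\Phi^{*j'}(u)\,du .
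\end{equation}

\begin{thm}\label{thm:main}
Let $m\geq7$, and let $f$ be admissible with $\supp\wh f\subset(-\alpha_m,\alpha_m)$, where $\alpha_m$ is given by \eqref{eq:alpham}. Then
\[
\lim_{Q\to\infty}\E_q\left|\aveq{(W_f-\wh f(0))^m}-C_m(f)\right|=0 .
\]
\end{thm}

\subsection{Reduction to sums over primes}
Put
\[
\mathcal P(\chi,g)=\frac1L\sum_p\frac{\log p}{\sqrt p}\,g\Big(\frac{\log p}L\Big)\chi(p).
\]
Let $I,J$ be disjoint finite sets, with a function $g_i$ on $(0,\infty)$ for each $i\in I\cup J$. Write $g_{A,B}$ for the convolution of the functions $g_i(u)$, $i\in A$, and $-g_j(-u)$, $j\in B$. Put $\mathcal R_{\emptyset,\emptyset}=1$, and otherwise
\[
\mathcal R_{I,J}=-\sum_{\emptyset\neq I_0\subseteq I}\ \sum_{\emptyset\neq J_0\subseteq J}\int_1^\infty(u-1)\,g_{I_0,J\setminus J_0}(u)\,g_{J_0,I\setminus I_0}(u)\,du .
\]
Finally let
\begin{equation}\label{eq:CIJ}
\mathcal C_{I,J}=\sum_\pi\mathcal R_{I_\pi,J_\pi}\prod_{(i,j)\in\pi}\int_0^\infty ug_i(u)g_j(u)\,du ,
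\end{equation}
where $\pi$ runs over the partial matchings between $I$ and $J$, and $I_\pi,J_\pi$ are the sets of unmatched indices.

\begin{prop}\label{prop:primes}
Suppose that either
\begin{enumerate}
\item[(A)] $|I|+|J|=m\geq7$ and $2/m\leq\alpha<\alpha_m$, or
\item[(B)] $|I|=|J|=k\geq1$ and $(3k+1)\alpha<4$.
\end{enumerate}
Then, uniformly for smooth real $g_i$ supported in $[\eta,\alpha]$ with $g_i^{(r)}\ll_rL^r$ for $r\geq0$,
\[
\E_q\bigg|\Big\langle\prod_{i\in I}\mathcal P(\chi,g_i)\prod_{j\in J}\mathcal P(\bar\chi,g_j)\Big\rangle_q-\mathcal C_{I,J}\bigg|\to0 .
\]
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
Choose $\alpha\in[2/m,\alpha_m)$ with $\supp\wh f\subset(-\alpha,\alpha)$. Let $k=\lceil m/2\rceil$, so that $(3k+1)\alpha<4$, and put $\|F\|_*=(\E_q\aveq{|F|^{2k}})^{1/2k}$. The explicit formula \cite[\S2]{HR} gives
\[
W_f(\chi)-\wh f(0)=-\frac2{\log q}\Re\sum_n\frac{\Lambda(n)}{\sqrt n}\wh f\Big(\frac{\log n}{\log q}\Big)\chi(n)+O\Big(\frac1L\Big).
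\]
Fix a smooth $g_0$ with values in $[0,1]$, supported in $[\eta,\alpha]$ and equal to $1$ on $[2\eta,\alpha-\eta]$. Set
\[
Y=\frac1L\sum_p\frac{\log p}{\sqrt p}\,g_0\Big(\frac{\log p}L\Big)\wh f\Big(\frac{\log p}{\log q}\Big)\chi(p).
\]
Then
\begin{equation}\label{eq:smallprimes}
\Big\|W_f-\wh f(0)+\frac{2L}{\log q}\Re Y\Big\|_*\ll\eta+o(1).
\end{equation}
Indeed, cubes and higher powers contribute $O(1/L)$. For the primes $p\leq Q^{2\eta}$ and for the squares we use the following consequence of orthogonality:
\[
\Big\langle\Big|\sum_{p<q^{1/k}}x_p\chi(p)^j\Big|^{2k}\Big\rangle_q\ll\Big(\sum_p|x_p|^2\Big)^k\qquad(j=1,2).
\]

Next, $Y=\int f_q(x)\mathcal P(\chi,g_x)\,dx$, where $g_x(u)=g_0(u)\cos(2\pi xu)$ and
\[
f_q(x)=\frac{\log q}Lf\Big(\frac{\log q}Lx\Big)\ll(1+|x|)^{-1-c}.
\]
Wolke's large sieve for prime moduli \cite{Wol} states that
\[
\sum_q\sum_{j=1}^{q-1}|S_a(j/q)|^2\ll\frac{Q^2\log L}L\|a\|^2
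\]
for $a$ supported on $[1,Q^{3/2}]$. Applied to the coefficients of $\mathcal P(\chi,g_x)^k$, it gives $\|\mathcal P(\chi,g_x)\|_*^{2k}\ll\log L$ for all $x$. So we may restrict the integral to $|x|\leq L$, changing $Y$ by $o(1)$ in norm.

Proposition~\ref{prop:primes} is uniform for the $g_x$ with $|x|\leq L$, and both of its terms are multilinear. We may therefore integrate it in each variable against the majorant of $f_q$. The function $\int_{|x|\leq L}f_q(x)g_x\,dx$ tends uniformly to $g=g_0\wh f$. Hence the mixed moments of the truncated $Y$ converge in mean to $\mathcal C_{I,J}$, with every $g_i$ equal to $g$.

Case (B) shows that $\limsup\|Y\|_*$ is bounded independently of $\eta$. By \eqref{eq:smallprimes}, H\"older's inequality and case (A), the $m$-th moment of $W_f-\wh f(0)$ differs in mean by $O(\eta)+o(1)$ from
\[
(-1)^m\sum_{I\sqcup J=\{1,\dots,m\}}\mathcal C_{I,J}.
\]
Here the perfect matchings give the Gaussian moment with variance $2\int ug^2$. Any other term is specified by $l$ disjoint ordered pairs, a division of the remaining indices into two sets of sizes $j$ and $j'$, and a choice between $g(u)$ and $-g(-u)$ for each of those indices. The conditions $I_0,J_0\neq\emptyset$ can be ignored, because the integral vanishes when they fail. The first two choices can be made in $m!/(l!\,j!\,j'!)$ ways, and summing over the last produces convolution powers of $g(u)-g(-u)$. Letting $\eta\to0$ gives \eqref{eq:Cm}.
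\end{proof}

\subsection{The congruential terms}
A \emph{block} indexed by $I$ is the convolution $a$ of sequences $a_i$, $i\in I$, supported on the primes and of the form
\[
a_i(p)=w_i(p/P_i)\log p,\qquad Q^\eta/2\leq P_i\leq2Q^\alpha .
\]
Here $w_i$ is real, smooth and supported in $[\frac12,2]$, with $w_i^{(r)}\ll_r1$. The \emph{length} of the block is $N=\prod P_i$. If $I$ is empty, $a$ is the unit mass at $1$. For real sequences $a,b$ put
\begin{gather*}
\Delta_q(a,b)=\sum_{n,t}a_nb_t\Big(\one_{n\equiv t\bmod q}-\frac1q\Big)=\frac1q\sum_{j=1}^{q-1}S_a(j/q)\overline{S_b(j/q)},\\
\Delta_q^\circ(a,b)=\Delta_q(a,b)-\sum_na_nb_n .
\end{gather*}

For non-empty $A\subseteq I$ let $\kappa_A(x)\,dx$ be the image of the measure $\prod_{i\in A}w_i(x_i/P_i)\,dx_i$ under $x=\prod x_i$. Near fractions with denominator $s$, the block will be described by
\begin{equation}\label{eq:rho}
\rho_s(x)=\frac{\mu(s)}{\varphi(s)}\sum_{I_1\subsetneq I}(-1)^{|I_1|}\sum_{\substack{p_i\mid s\ (i\in I_1)\\ \text{distinct}}}\ \prod_{i\in I_1}a_i(p_i)\cdot\kappa_{I\setminus I_1}\Big(\frac x{\prod_{i\in I_1}p_i}\Big).
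\end{equation}
This is supported on $x\asymp N$ and satisfies $\rho_s^{(r)}\ll_rR_sN^{-r}$, where
\[
R_s=\frac1{\varphi(s)}\sum_{I_1\subsetneq I}\ \prod_{i\in I_1}\ \sum_{\substack{p\mid s\\ P_i/2\leq p\leq2P_i}}\log p .
\]
For $s\leq Q^{O(1)}$ we have $R_s\lesssim1/s$. We write $\rho_s',R_s'$ for the same objects attached to a second block $b$.

\begin{prop}\label{prop:block}
Assume \textup{(A)} or \textup{(B)}. Let $a,b$ be blocks indexed by $I,J$, with lengths $N\geq M$. For each fixed $\eps\in(0,1)$ there is $\delta>0$ such that, for large $Q$,
\begin{multline}\label{eq:block}
\E_q\Big|\Delta_q^\circ(a,b)+\sum_s\varphi(s)\int_{sQ}^\infty\rho_s(x)\rho_s'(x)\,dx\Big|\\
\ll Q^{-\delta}\sqrt{NM}+M\sum_{Q^{-\eps}\leq sQ/N\leq Q^\eps}sR_sR_s' .
\end{multline}
The implied constant does not depend on $\eps$.
\end{prop}

We prove this in \S\S\ref{sect:major}--\ref{sect:range}, and deduce Proposition~\ref{prop:primes} in \S\ref{sect:main}.

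\section{The major arcs}\label{sect:major}

In this section $a,b$ are blocks of lengths $N,M$, and we assume that
\begin{equation}\label{eq:Z}
M\leq N\leq Q^2,\qquad Z\geq1,\qquad Z^2Q^{3\alpha/4+2\eta}\leq M .
\end{equation}
Let $\Maj$ be the union of the disjoint arcs $|\theta-j/s|\leq Q^\eta Z/(sM)$ with $s\leq Z$ and $(j,s)=1$. With $c_s$ denoting the Ramanujan sum, put $a^\sharp_n=\sum_{s\leq Z}c_s(n)\rho_s(n)$, and define $b^\sharp$ likewise. Poisson summation gives
\begin{equation}\label{eq:sharp}
S_{a^\sharp}(\theta)=\sum_{s\leq Z}\ \sum_{j\in\mathbb Z,\ (j,s)=1}\wh\rho_s(j/s-\theta).
\end{equation}
This is negligible off $\Maj$, and on each arc all terms but one are negligible.

\subsection{Approximation in mean square}

\begin{lem}\label{lem:major}
We have $\int_\Maj|S_a-S_{a^\sharp}|^2\ll NQ^{-\delta}$.
\end{lem}

\begin{proof}
We use a form of Gallagher's lemma. For a finite complex measure $\nu$ supported on $x\asymp N$, and $T\geq1$,
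\begin{equation}\label{eq:Gall}
\int_{|\xi|\leq T/N}\Big|\int e(x\xi)\,d\nu\Big|^2d\xi\ll\frac1N\int_{-\infty}^\infty\Big|\int x^{i\tau}d\nu\Big|^2\frac{d\tau}{(1+|\tau|/T)^2}.
\end{equation}
To see this, let $G$ have $L^2$ norm $1$ and Fourier transform supported in $|\xi|\leq T/N$. Put $F(y)=w(e^y/N)G(e^y)$, where the smooth cutoff $w(x/N)$ equals $1$ on the support of $\nu$. Then $\int(|F|^2+T^{-2}|F'|^2)\ll1/N$. Apply Fourier inversion and Cauchy--Schwarz to $\int G\,d\nu=\int F(\log x)\,d\nu$, and take the supremum over $G$.

Let $\theta=j/s+\xi$. Sort the tuples $(p_i)$ in $S_a(\theta)$ by the set $I_1=\{i:p_i\mid s\}$. There are $O(1)$ choices for $(p_i)_{i\in I_1}$, since these primes are $\gg Q^\eta$. In particular the case $I_1=I$ contributes $\lesssim1$ and may be discarded. Otherwise put $u=\prod_{I_1}p_i$, $U=\prod_{I_1}P_i$, $g=(s,u)$ and $s'=s/g$. The product $n$ of the other primes is coprime to $s$, so
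\[
e(unj/s)=\frac1{\varphi(s')}\sum_{\psi\bmod s'}\mathfrak g(\bar\psi)\psi(ju/g)\psi(n),
\]
where $\mathfrak g$ is the Gauss sum.

From the sum over $n$ for the principal character, subtract the integral against $\kappa_{I\setminus I_1}$. The subtracted terms add up to $\int\tilde\rho_s(x)e(x\xi)\,dx$. Here $\tilde\rho_s$ is given by \eqref{eq:rho} with repeated primes allowed, and with $\mu(s')/(u\varphi(s'))$ in place of $(-1)^{|I_1|}\mu(s)/\varphi(s)$. We always have $\tilde\rho_s-\rho_s\lesssim1/s$, and this improves to $Q^{-\eta}/s$ unless $p^2\mid s$ for a prime $p\geq Q^\eta/4$. Hence
\[
\sum_{s\leq Z}\varphi(s)\int|\tilde\rho_s-\rho_s|^2\lesssim NQ^{-\eta},
\]
and by \eqref{eq:sharp} and Plancherel's theorem the subtracted terms account for $S_{a^\sharp}$.

To bound what remains, fix $I_1$ and a range $S\leq s<2S$, and put $T=Q^\eta ZN/(SM)$. As $j$ varies, $ju/g$ covers each reduced class modulo $s'$ at most $g$ times. If $\psi$ has conductor $r$, write $s=gvr$; then $|\mathfrak g(\psi)|^2/\varphi(s')\lesssim1/v$. Each $g$ arises from $O(1)$ tuples $(p_i)_{i\in I_1}$. By orthogonality and \eqref{eq:Gall}, the remaining contribution is
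\begin{equation}\label{eq:rem}
\lesssim\sum_{g\ll U}\sum_{v\leq2S}\frac g{vN}\sum_{r\leq2S/g}\ \sideset{}{^*}\sum_{\psi\bmod r}\int\Big|\prod_{i\notin I_1}D_i(\psi,\tau)-\one_{r=1}\prod_{i\notin I_1}\tilde D_i(\tau)\Big|^2\frac{d\tau}{(1+|\tau|/T)^2}.
\end{equation}
Here the star restricts to primitive characters, and
\[
D_i(\psi,\tau)=\sum_{p\nmid gv}a_i(p)\psi(p)p^{i\tau},\qquad\tilde D_i(\tau)=\int w_i(x/P_i)x^{i\tau}dx .
\]
No Dirichlet $L$--function has a zero of real part greater than $7/8$ \cite{QRH}, so the explicit formula gives
\[
D_i(\psi,\tau)=\one_{r=1}\tilde D_i(\tau)+O\big(P_i^{7/8}\log(Q+|\tau|)\big).
\]

For $r=1$ and $|\tau|\leq Q^{\eta/8}$ the difference in \eqref{eq:rem} is therefore $\lesssim Q^{-\eta/8}N/U$, and this range contributes $\lesssim NQ^{-\eta/8}$. Elsewhere the terms $\one_{r=1}\tilde D_i$ are negligible. We bound one factor $D_i$, of length $P$ say, pointwise. To the others we apply, on dyadic ranges of $\tau$, the hybrid large sieve \cite{Gal}
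\[
\sum_{r\leq R}\ \sideset{}{^*}\sum_{\psi\bmod r}\int_{-T}^T\Big|\sum_{n\leq Y}x_n\psi(n)n^{i\tau}\Big|^2d\tau\ll(Y+R^2T)\|x\|^2 .
\]
The resulting bound is
\[
\lesssim\sum_{g\ll U}\frac gNP^{7/4}\frac N{UP}\Big(\frac N{UP}+\frac{S^2T}{g^2}\Big)\lesssim NP^{-1/4}+P^{3/4}S^2T .
\]
This suffices, because $Q^\eta\ll P\ll Q^\alpha$ and, by \eqref{eq:Z}, $S^2T\leq NQ^{-3\alpha/4-\eta}$.
\end{proof}

\begin{lem}\label{lem:split}
Suppose also that either $Z^2Q^\alpha\leq M$, or $|J|=1$ and $Z\leq M^{2/5}$. Then there is a real sequence $b^\flat$, supported on $t\asymp M$, with
\[
\|b^\flat\|^2\lesssim M,\qquad\sup_\theta|S_{b^\flat}(\theta)|^2\lesssim M^2/Z,
\]
such that
\[
\E_q\big|\Delta_q^\circ(a,b)-\Delta_q^\circ(a^\sharp,b^\sharp)-\Delta_q^\circ(a,b^\flat)\big|\ll Q^{-\delta}\sqrt{NM}.
\]
Moreover
\begin{equation}\label{eq:minor}
\E_q|\Delta_q^\circ(a,b^\flat)|\lesssim\sqrt{NM}\,\Big(\frac{NM}{Q^2Z}\Big)^{1/2}.
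\end{equation}
\end{lem}

\begin{proof}
If $\theta\notin\Maj$, Dirichlet's theorem gives a reduced fraction with $|\theta-j/s|\leq s^{-2}$ and $Z<s\leq M/Z$. In the first case $b$ is a convolution of two sequences of lengths $M_1,M_2\gg Z$, and the standard bilinear estimate gives
\[
|S_b(\theta)|^2\lesssim M(M/s+M_1+M_2+s).
\]
In the second case Vinogradov's estimate gives $|S_b(\theta)|^2\lesssim M^2/s+M^{8/5}+Ms$. (For both, see \cite[Ch.~13]{IK}.) Thus $|S_b|^2\lesssim M^2/Z$ off $\Maj$.

Let $w(t/M)$ be a smooth cutoff equal to $1$ on the supports of $b$ and $b^\sharp$, and put
\[
b^\flat_t=w(t/M)\int_{\theta\notin\Maj}S_b(\theta)e(-t\theta)\,d\theta .
\]
This sequence has the stated size. Lemma~\ref{lem:major}, applied to $b$, shows that $\|b-b^\sharp-b^\flat\|^2\ll MQ^{-\delta}$.

Let $\lambda_q=\pm1$ be arbitrary. Take an even smooth $W$ of compact support, equal to $1$ on a large enough interval about $0$. For real sequences $x,y$ supported on $n\ll N$ we then have $\sum_q\lambda_q\Delta_q^\circ(x,y)=\int_0^1S_x\overline{S_y}\mathcal K$, where
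\begin{align*}
\mathcal K(\theta)&=\sum_q\lambda_q\sum_hW(h/N)\Big(\one_{q\mid h}-\frac1q-\one_{h=0}\Big)e(h\theta)\\
&=\sum_q\lambda_q\Big(\frac Nq\sum_{q\nmid j}\wh W\big(N(j/q-\theta)\big)-1\Big).
\end{align*}
Each $h\neq0$ has $O(1)$ divisors $q$, so the first line gives $\int_0^1|\mathcal K|^2\ll N$. The fractions $j/q$ are $(2Q)^{-2}$-spaced, so the second gives $\mathcal K\ll N/Q+Q\ll Q$.

The pointwise bound and Cauchy--Schwarz dispose of $\Delta_q^\circ(a,b-b^\sharp-b^\flat)$. With Lemma~\ref{lem:major} they also dispose of $\Delta_q^\circ(a-a^\sharp,b^\sharp)$, since $S_{b^\sharp}$ is negligible off $\Maj$. The mean square bound gives $\int|S_aS_{b^\flat}\mathcal K|\lesssim NM/\sqrt Z$, which is \eqref{eq:minor}.
\end{proof}

\subsection{The contribution of the major arcs}

\begin{lem}\label{lem:model}
For every $q$, the quantity
\[
\Delta_q^\circ(a^\sharp,b^\sharp)+\sum_{s\leq Z}\varphi(s)\int_{sQ}^\infty\rho_s\rho_s'
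\]
satisfies the bound in \eqref{eq:block}.
\end{lem}

\begin{proof}
Insert \eqref{eq:sharp}. Products of terms from different fractions are negligible. For fixed $s$, the differences $j'/s-j/q$ with $(j',s)=1$ and $0<j<q$ are the numbers $v/(qs)$ with $(v,qs)=1$, each occurring once. Non-zero multiples $v$ of $q$ may be included at negligible cost. So, up to a negligible error, $\Delta_q^\circ(a^\sharp,b^\sharp)=\sum_{s\leq Z}T_s$, where
\[
T_s=\frac1q\sum_{\substack{v\neq0\\(v,s)=1}}\wh\rho_s\Big(\frac v{qs}\Big)\overline{\wh{\rho_s'}\Big(\frac v{qs}\Big)}-\varphi(s)\int\rho_s\rho_s' .
\]
The first term is $\ll MsR_sR_s'\min(1,sQ/N)$, and $\varphi(s)\int|\rho_s\rho_s'|\ll MsR_sR_s'$. This deals with $sQ/N\leq Q^\eps$, since the integral from $sQ$ is complete when $sQ/N<Q^{-\eps}$.

When $sQ/N>Q^\eps$ that integral vanishes. In this case Poisson summation and the bound $|c_s(r)|\leq(s,r)$ give
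\[
T_s=\sum_{r\neq0}c_s(r)\int\rho_s(x+qr)\rho_s'(x)\,dx-\frac{\one_{s=1}}q\int\rho_1\int\rho_1'\lesssim\frac{MN}{s^2Q}.
\]
The sum over these $s$ is $\lesssim MQ^{-\eps}$.
\end{proof}

\section{Eliminating unbalanced congruential terms}\label{sect:disp}

We quote two estimates for sums of incomplete Kloosterman sums.

\begin{lem}\label{lem:Kl}
Let $w$ be a fixed smooth function with compact support in $(0,\infty)$, and let $1\leq R,X\leq Q^{O(1)}$. Let $B(l,r,s)$ be supported on $r,s\asymp R$ and $0<|l|\leq R^2X$, and put
\[
\mathcal S=\sum_{l,r,s}B(l,r,s)\sum_{\substack{c,d\\(rd,sc)=1}}w\Big(\frac cQ\Big)w\Big(\frac dQ\Big)e\Big(l\frac{\overline{rd}}{sc}\Big).
\]
\begin{enumerate}
\item[(i)] We have $\mathcal S\lesssim QR^2X^{1/2}\big(1+Q^2/(R^3X)\big)^{7/64}\|B\|$.
\item[(ii)] If for each $r,s$ there is at most one $l$ with $B(l,r,s)\neq0$, then
\[
\mathcal S\lesssim QR^2X^{1/2}\big(1+Q^2/R^5\big)^{7/64}\Big(\sum|B(l,r,s)|^2(l,rs)^{1/2}\Big)^{1/2}.
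\]
\end{enumerate}
\end{lem}

Part (i) is the theorem of Deshouillers and Iwaniec \cite[Theorem~12]{DI} with the Kim--Sarnak exponent, as given in \cite[Proposition~6]{DPR}. Part (ii) is a case of Pascadi's refinement \cite[Corollary~18]{Pas}. There the exceptional spectrum contributes the factor $(1+Q^2/(R^3Y))^{7/64}$, where $Y$ is the gain in the exceptional large sieve for the sequences $B(\cdot,r,s)$. For a sequence with one term we may take $Y=R^2$, with the weight $(l,rs)^{1/2}$. This follows from the bound \cite[(16.58)]{IK}
\[
\sum_jT^{4\theta_j}|\varrho_j(l)|^2\lesssim1+\frac{(l,rs)^{1/2}|l|^{1/2}T}{rs}\qquad(1\leq T\leq Q^{O(1)}),
\]
for the Fourier coefficients of orthonormal Maass forms of level $rs$ with eigenvalues $\frac14-\theta_j^2<\frac14$.

\begin{lem}\label{lem:disp}
Let $a=a_1*\dots*a_k$, where $a_i\lesssim1$ is real and supported on primes $p\asymp P_i$, with $Q^\eta/2\leq P_i\leq2Q^\alpha$ and $N=\prod P_i\leq Q^3$. Let $b$ be real and supported on $t\asymp M$, with $\|b\|^2\lesssim M$ and $\sup|S_b|^2\lesssim V$. For $K\geq1$ put
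\begin{gather*}
H=\frac{Q^2K}N,\qquad X=1+\frac{Q^2M}N,\qquad\Omega=\frac1H\Big(1+\frac V{KM}\Big),\\
\Theta_1=\frac{K^4X}Q\Big(1+\frac{Q^2}{K^6X}\Big)^{7/64},\qquad\Theta_2=\frac{K^4X^{1/2}HM^2}Q\Big(1+\frac{Q^2}{K^{10}}\Big)^{7/64}.
\end{gather*}
Suppose that there is $K_0\geq Q^\eta$ such that, whenever $K_0\leq K\leq2K_0Q^\alpha$,
\begin{equation}\label{eq:hyp}
KM\leq Q^{-\eta}\min(Q,N/Q),\qquad\Omega\big(1+\min(\Theta_1,\Theta_2)\big)\leq Q^{-\eta}.
\end{equation}
Then $\E_q|\Delta_q(a,b)|\ll Q^{-\delta}\sqrt{NM}$.
\end{lem}

The proof occupies the rest of this section. It is by induction on $k$, the hypothesis being impossible for $k=0$. Choose $k_1$ so that $K=P_1\cdots P_{k_1}$ lies in the stated range. Put $x=a_1*\dots*a_{k_1}$ and $y=a_{k_1+1}*\dots*a_k$. For signs $\lambda_q$ let
\[
F(j)=\sum_q\lambda_q(\one_{q\mid j}-1/q).
\]
We must show that
\begin{equation}\label{eq:goal}
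\sum_{\ell,n,t}y_\ell x_nb_tF(\ell n-t)\ll Q^{1-\delta}\sqrt{NM}.
\end{equation}

\subsection{Removing common factors}
Suppose that $|z(n,t)|\leq|x'_nb'_t|$, where $x'$ and $b'$ are supported on $n\ll K$ and $t\ll M$. Then
\begin{equation}\label{eq:LS}
\sum_{\ell\leq Y}\Big|\sum_{n,t}z(n,t)F(\ell n-t)\Big|^2\lesssim(Y+Q^2)\|x'\|^2\|b'\|^2 .
\end{equation}
Indeed, expand in the characters $e(j\ell/q)$ with $0<j<q$. The dual large sieve bounds the left side by a constant times
\[
(Y+Q^2)\sum_q\frac1q\sum_{tn'\equiv t'n\bmod q}|z(n,t)z(n',t')|.
\]
As $KM\leq Q^{1-\eta}$, the congruence is an equality, and the divisor bound gives \eqref{eq:LS}.

The part of $x$ on non-squarefree integers has squared norm $\lesssim KQ^{-\eta}$. By Cauchy--Schwarz and \eqref{eq:LS} we may drop it. Now colour the primes independently at random with $k_1$ colours. The rest of $x$ is $k_1^{k_1}$ times the expectation of the sequence in which each $a_i$ is restricted to colour $i$. So we may assume that $a_1,\dots,a_{k_1}$ have disjoint supports. For $\Gamma\subseteq\{1,\dots,k_1\}$ write $x^\Gamma$ for the convolution of the $a_i$ with $i\in\Gamma$, and $G=\prod_{i\in\Gamma}P_i$.

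By inclusion--exclusion, the terms of \eqref{eq:goal} with $(n,t)>1$ form a signed sum, over $\Gamma\neq\emptyset$, of
\[
G\sum_q\lambda_q\Delta_q(a',b'),\qquad b'_t=\frac1G\sum_gx^\Gamma_gb_{gt},
\]
where $a'$ is $a$ with the factors in $\Gamma$ omitted. Restricting $b$ to the multiples of $g$ does not increase $\sup|S_b|$. Hence $\sup|S_{b'}|^2\lesssim V$, and by Cauchy--Schwarz $\|b'\|^2\lesssim M/G$. Replacing $(N,M)$ by $(N/G,M/G)$ preserves the first condition in \eqref{eq:hyp} and does not increase $\Omega$, $\Theta_1$ or $\Theta_2$. So these terms satisfy \eqref{eq:goal} by induction.

Fix a smooth $w\geq0$ with compact support in $(0,\infty)$, equal to $1$ on a large enough interval. By Cauchy--Schwarz it remains to prove that
\begin{equation}\label{eq:V}
\mathcal V:=\sum_\ell w\Big(\frac{\ell K}N\Big)\Big|\sum_{(n,t)=1}x_nb_tF(\ell n-t)\Big|^2\ll Q^{2-\delta}KM .
\end{equation}
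Open the square, with variables $n,t,n',t'$, and let $\mathcal V^*$ be the part with $(n,n')=1$. Again by inclusion--exclusion, $\mathcal V-\mathcal V^*$ is a signed sum, over $\Gamma\neq\emptyset$, of
\[
\sum_g(x_g^\Gamma)^2\sum_\ell w\Big(\frac{\ell K}N\Big)\Big|\sum_{(gn,t)=1}x^{\Gamma^c}_nb_tF(g\ell n-t)\Big|^2 .
\]
Detect $(g,t)=1$ by a M\"obius sum over $g_1\mid(g,t)$, and take $g_1$ outside the square by Cauchy--Schwarz. Then apply \eqref{eq:LS} with $g\ell$ as a single variable. Since $\sum_{g_1}\sum_{g_1\mid t}b_t^2\lesssim M$, we obtain
\[
\mathcal V-\mathcal V^*\lesssim\max_{\Gamma\neq\emptyset}\Big(\frac{GN}K+Q^2\Big)\frac{KM}G\ll NM+Q^{2-\eta}KM .
\]
This is acceptable, as $NM=Q^2KM/H$ and $H\geq Q^\eta$.

\subsection{Poisson summation}
We sum over $\ell$ in $\mathcal V^*$. As $N/K\geq Q^{1+\eta}$, non-zero frequencies to a single modulus $q$ are negligible. Also $tn'\neq t'n$, and both are less than $q$. It follows that the terms with $q=q'$ contribute $\lesssim(N/K)(KM)^2/Q\leq NM$.

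For $q\neq q'$ the zero frequencies cancel, leaving
\[
\frac N{Kqq'}\sum_{h\neq0}\wh w\Big(\frac{hN}{Kqq'}\Big)e\Big(ht\frac{\overline{nq'}}q+ht'\frac{\overline{n'q}}{q'}\Big).
\]
We may truncate this at $|h|\lesssim H$. By reciprocity the phase is congruent modulo $1$ to
\[
h(t'n-tn')\frac{\overline{n'q}}{nq'}+\frac{ht}{nqq'}.
\]
The last term is $\lesssim M/N$, and deleting it costs $\lesssim(QKM)^2M/N\ll Q^{2-\eta}KM$. To separate $h$ from $q,q'$ we use
\[
\frac N{Kqq'}\wh w\Big(\frac{hN}{Kqq'}\Big)=\int w\Big(\frac{\xi qq'K}N\Big)e(-h\xi)\,d\xi ,
\]
where the integrand is supported on $\xi\asymp1/H$.

Next colour the primes red or blue at random; this is a variant of a device of Fouvry \cite{Fou}. The indicator of $(n,n')=1$ is $4^{k_1}$ times the probability that all primes in $n$ are red and all primes in $n'$ are blue. Apply Cauchy--Schwarz in $q,q'$ and extend these variables to all integers. For some colouring and some $\xi$ we get
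\begin{equation}\label{eq:VU}
\mathcal V^*\lesssim Q^{2-\eta}KM+\frac QH\,\mathcal U^{1/2},
\end{equation}
where
\begin{gather*}
\mathcal U=\sum_{c,d}w\Big(\frac cQ\Big)w\Big(\frac dQ\Big)\Big|\sum_{\substack{l,n,n'\\(n'd,nc)=1}}A(l,n,n')e\Big(l\frac{\overline{n'd}}{nc}\Big)\Big|^2,\\
A(l,n,n')=x_nx_{n'}\sum_{\substack{hj=l\\0<|h|\lesssim H}}e(-h\xi)\sum_{\substack{t'n-tn'=j\\(t,n)=(t',n')=1}}b_tb_{t'} .
\end{gather*}
From here on $n$ is red and $n'$ is blue.

\subsection{The additive energy of the short side}
Put
\[
E(n)^2=\sum_{v\in\mathbb Z}\Big|\sum_{(t,n)=1}b_tb_{t+vn}\Big|^2 .
\]
Detect $(t,n)=1$ by M\"obius inversion, and let $b^{(g)}$ be the restriction of $b$ to the multiples of $g$. Separating $v=0$ and using the divisor bound for $vn$, we find
\begin{equation}\label{eq:energy}
\sum_{n\asymp K}E(n)^2\lesssim KM^2+\sum_g\int_0^1|S_{b^{(g)}}|^4\lesssim KM^2+V\sum_g\|b^{(g)}\|^2\lesssim KM^2+VM .
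\end{equation}

Two solutions of $t'n-tn'=j$ differ by a multiple of $(n,n')$. So the square of the inner sum in $A$, summed over $j$, is at most $E(n)E(n')$. Every $j$ that occurs is coprime to $nn'$, so $(l,nn')=(h,nn')$. Therefore
\[
\mathcal A(n,n'):=\sum_l|A(l,n,n')|^2(l,nn')\lesssim HE(n)E(n').
\]
The colouring gives $(n_1n_1',n_2n_2')=(n_1,n_2)(n_1',n_2')$, and we have $\sum_{n_2\asymp K}(n_1,n_2)\lesssim K$. So \eqref{eq:energy} implies
\begin{equation}\label{eq:A0}
\sum(n_1n_1',n_2n_2')\,\mathcal A(n_1,n_1')\mathcal A(n_2,n_2')\lesssim\mathcal A_0^2,\qquad\mathcal A_0:=\Omega(HKM)^2 .
\end{equation}
In particular $\sum\mathcal A(n,n')\lesssim\mathcal A_0$.

\subsection{Bounding $\mathcal U$}
Opening the square gives the phase $l\,\overline{rd}/(sc)$, where
\[
r=n_1'n_2',\qquad s=n_1n_2,\qquad l=l_1n_2n_2'-l_2n_1n_1' .
\]
Thanks to the colouring, the coprimality conditions amount to $(rd,sc)=1$. We have $|l_i|\lesssim HKM\leq K^2X$, so $|l|\lesssim K^4X$.

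If $l=0$ then $n_2n_2'$ is a multiple of $n_1n_1'/(l_1,n_1n_1')$. Thus each $(l_1,n_1,n_1')$ has $\lesssim(l_1,n_1n_1')$ partners, and these terms contribute $\lesssim Q^2\mathcal A_0$.

For $l\neq0$ we use Lemma~\ref{lem:Kl} with $R=K^2$. Given $l$ and $n_1,n_1',n_2,n_2'$, there are $\lesssim X(n_1n_1',n_2n_2')$ pairs $(l_1,l_2)$. Hence \eqref{eq:A0} gives $\|B\|^2\lesssim X\mathcal A_0^2$, and part (i) bounds these terms by $\lesssim Q^2\mathcal A_0\Theta_1$.

Alternatively, for given $n,n'$ there are $\lesssim HM^2$ non-zero values $A(l,n,n')$. So we can split the sum into $\lesssim(HM^2)^2$ sums, each having at most one term for every $r,s$. Also
\[
(l,rs)\leq(n_1n_1',n_2n_2')^2(l_1,n_1n_1')(l_2,n_2n_2').
\]
Part (ii), Cauchy--Schwarz and \eqref{eq:A0} now give the bound $\lesssim Q^2\mathcal A_0\Theta_2$.

Inserting these estimates in \eqref{eq:VU} yields
\[
\mathcal V^*\lesssim Q^2KM\Big(Q^{-\eta}+\Omega^{1/2}\big(1+\min(\Theta_1,\Theta_2)\big)^{1/2}\Big).
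\]
By \eqref{eq:hyp} this proves \eqref{eq:V}, and with it Lemma~\ref{lem:disp}. \qed

\section{The range of support}\label{sect:range}

We now prove Proposition~\ref{prop:block}. Write $NM=Q^{2+d}$ and $M=Q^\beta$. A non-zero difference $n-t$ has $O(1)$ divisors $q$, so $\E_q|\Delta_q^\circ(a,b)|\lesssim NM/Q$. The integrals in \eqref{eq:block} vanish unless $N\asymp M$ and $s\ll Q^{d/2}$. This settles the case $d\leq-\eta$, so assume $d>-\eta$.

If $\beta\geq\max(d,\alpha)$, apply Lemmas~\ref{lem:split} and~\ref{lem:model} with $Z=Q^z$, where $z=(\beta-\alpha)/2$. Otherwise put $z=0$ and $b^\flat=b$. (One exception to this choice is made in \S\ref{sect:78}.) It is enough to show that one of the following holds:
\begin{enumerate}
\item[(a)] $z\geq d+\eta$;
\item[(b)] Lemma~\ref{lem:disp} applies to $a,b^\flat$ with $V=M^2Q^{-z}$.
\end{enumerate}
In case (a) we use \eqref{eq:minor}, and the integrals with $s>Z$ vanish. In case (b) we have $N\geq QM$, so all the integrals vanish and $\Delta_q^\circ=\Delta_q$.

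Under hypothesis (B) we have $\beta\geq2+d-k\alpha+o(1)$ and $d\leq2k\alpha-2+o(1)$. Hence $\beta-2d-\alpha\geq4-(3k+1)\alpha+o(1)$, and (a) holds.

We turn to hypothesis (A). Terms $O(\eta)$ in exponents will be suppressed, since the final inequalities have a margin independent of $\eta$. Write $K=Q^\nu$, $X\asymp Q^\xi$ and $\Omega\asymp Q^{-\omega}$, so that
\[
\xi=\max(2\beta-d,0),\qquad\omega=\min(\nu+\beta-d,\ 2\nu+z-d).
\]
We take $K_0=Q^{\nu_0+2\eta}$ with $\nu_0=\max(d-\beta,(d-z)/2,0)$. Then $\Omega\ll Q^{-2\eta}$, and $\nu_0\leq\nu\leq\nu_0+\alpha$.

The product $\Omega\Theta_1$ is a negative power of $Q$ if $4\nu+\xi-\omega<1$ and
\begin{equation}\label{eq:E}
\mathcal E:=214\nu+57\xi-64\omega<50 .
\end{equation}
Since $\omega\leq\nu+\xi/2$, we have $50(4\nu+\xi-\omega)\leq\mathcal E$. So \eqref{eq:E} alone is enough.

\subsection{The case $m\geq9$}
Here $d+\alpha\leq(m+1)\alpha-2<1/4$. Suppose that (a) fails. Then $0\leq z\leq d$ and $\beta\leq d+z+\alpha$. The first condition in \eqref{eq:hyp} holds, because
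\[
\nu+\beta\leq3d+2\alpha<1,\qquad\nu+2\beta-d\leq4d+3\alpha<1 .
\]

If $2\beta<d$, then $z=\xi=0$, $\Omega\asymp1/H$, and $\nu+\beta\leq d+\alpha<1/4$. The exponent of $\Omega\Theta_2$ is therefore
\[
\max\Big(4\nu+2\beta-1,\ \frac{186\nu+128\beta-50}{64}\Big)<0 .
\]

If $2\beta\geq d$, then $\xi\geq z$, since $z>0$ only when $\beta\geq d$. It follows that $\nu_0=(d-z)/2$. Writing $\nu=\nu_0+y$, we find
\[
\mathcal E=107(d-z)+150y+57\xi-\min\big(64y,\ 32(\xi-z)\big).
\]
This increases with $y$ and with $\xi$. As $y\leq\alpha$ and $\xi\leq d+2z+2\alpha$,
\[
\mathcal E\leq164d+7z+200\alpha\leq200(d+\alpha)<50 .
\]
So (b) holds in both cases.

\subsection{The cases $m=7,8$}\label{sect:78}
Now $1/4\leq\alpha<0.29$ and $d\leq0.03$. Since $NM=Q^{2+d}$, every $P_i$ is $\gg Q^{\alpha+d-0.03}$.

If $|J|\geq2$, then $\beta\geq2d+\alpha+0.19$, and (a) holds.

If $|J|=1$, we take instead $z=d+2\eta$ and use the second alternative in Lemma~\ref{lem:split}. Condition \eqref{eq:Z} holds because $d+0.03<\alpha/4$, and clearly $z<2\beta/5$. So (a) holds again.

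If $J$ is empty, then $\beta=z=\xi=0$, $\omega=\nu-d$ and $\nu\leq0.32$. The first condition in \eqref{eq:hyp} is clear, and $\mathcal E\leq214d+150\alpha\leq49.92$. So (b) holds. This completes the proof of Proposition~\ref{prop:block}. \qed

\begin{remark}
Part (ii) of Lemma~\ref{lem:Kl} was needed only for $m\geq9$ and $2\beta<d$. There $\mathcal E\leq214d+150\alpha$. So part (i) alone gives the theorem with $239/(107m+100)$ in place of $9/(4m+4)$.
\end{remark}

\section{Summing the main terms}\label{sect:main}

We prove Proposition~\ref{prop:primes}, writing $m=|I|+|J|$ in both of its cases. Take a smooth $W$ supported in $[\frac12,2]$ with $\sum_PW(x/P)=1$, where $P$ runs over the powers of $2$. Form blocks with
\[
w_i(y)=y^{-1/2}W(y)\,g_i\big(\log(P_iy)/L\big).
\]
By orthogonality of characters, the mixed moment equals
\begin{equation}\label{eq:blocks}
\frac{q-1}{q-2}\,L^{-m}\sum_{(P_i)}\frac{\Delta_q(a,b)}{\sqrt{NM}}+O(Q^{-1/2}).
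\end{equation}
There are $O(L^m)$ terms. Proposition~\ref{prop:block} applies to each, with $I$ and $J$ interchanged when $M>N$.

Write $u_p=\log p/L$. By the Prime Number Theorem,
\begin{equation}\label{eq:PNT}
\sum_p\frac{F(u_p)}p=\int F(u)\frac{du}u+o(1),
\end{equation}
uniformly for bounded $F$ supported in $[\eta,\alpha]$ with Lipschitz constant $O(L)$.

\subsection{Diagonal terms}
The sums $\sum_na_nb_n$ contribute
\[
\sum_{\prod_Ip_i=\prod_Jp_j}\ \prod_{i\in I\cup J}\frac{u_{p_i}g_i(u_{p_i})}{\sqrt{p_i}} .
\]
Tuples with a prime repeated on one side give $O(Q^{-\eta})$. By \eqref{eq:PNT}, the others give the terms of \eqref{eq:CIJ} in which $\pi$ is a perfect matching, up to $o(1)$.

\subsection{The transition range}
Fix $s$ and $N$. The sum of $R_s$ over the blocks of length $N$ is $\ll L^{|I|-1}/\varphi(s)$. Indeed, one $P_i$ with $i\notin I_1$ is determined by the others, and each of the remaining sums is $O(L)$. The same holds for $R_s'$. So the last term of \eqref{eq:block} contributes to \eqref{eq:blocks}
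\[
\ll\frac1{L^2}\sum_{N\geq M}\sqrt{\frac MN}\sum_{Q^{-\eps}\leq sQ/N\leq Q^\eps}\frac s{\varphi(s)^2}\ll\eps+\frac1L ,
\]
where $N,M\leq Q^3$ run over the powers of $2$.

\subsection{Off-diagonal terms}
Summing \eqref{eq:rho} over the blocks gives
\[
L^{-|I|}\sum_{(P_i)_{i\in I}}\frac{\rho_s(x)}{\sqrt N}=\frac{\mu(s)}{\varphi(s)}\frac{\Psi_s(\log x/L)}{L\sqrt x},
\]
where
\[
\Psi_s(y)=\sum_{I_1\subsetneq I}\ \sum_{\substack{p_i\mid s\ (i\in I_1)\\ \text{distinct}}}\ \prod_{i\in I_1}\big(-u_{p_i}g_i(u_{p_i})\big)\cdot g_{I\setminus I_1,\emptyset}\Big(y-\sum_{i\in I_1}u_{p_i}\Big).
\]
Define $\Psi_s'$ in the same way from $J$. The main terms of Proposition~\ref{prop:block} then add up to
\begin{equation}\label{eq:off}
-\frac1L\int_1^\infty\sum_{s\leq Q^{y-1}}\frac{\mu(s)^2}{\varphi(s)}\Psi_s(y)\Psi_s'(y)\,dy .
\end{equation}

Expand $\Psi_s\Psi_s'$. The primes common to both factors define a partial matching $\pi$ between $I_1$ and $J_1$. Let $v$ be the product of the distinct primes that occur. They all exceed $Q^\eta$, so
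\[
\frac1L\sum_{\substack{s\leq Q^{y-1}\\v\mid s}}\frac{\mu(s)^2}{\varphi(s)}=\frac1v\Big(\max\Big(y-1-\frac{\log v}L,\,0\Big)+O\Big(\frac1L\Big)\Big).
\]
Now use \eqref{eq:PNT}; dropping the condition that the primes in $v$ be distinct costs $O(Q^{-\eta})$. A prime belonging to a pair $(i,j)\in\pi$ gives the measure $u_ig_i(u_i)g_j(u_i)\,du_i$. A prime belonging to an unmatched index $i$ gives $-g_i(u_i)\,du_i$.

Substitute $u=y-\log v/L$, and put $I_0=I\setminus I_1$ and $J_0=J\setminus J_1$. Let $U$ and $U'$ be the sums of the $u_i$ over the unmatched indices of $I_1$ and of $J_1$. The integrand becomes
\[
\max(u-1,0)\,g_{I_0,\emptyset}(u+U')\,g_{J_0,\emptyset}(u+U),
\]
which does not involve the matched variables. Integrating over the unmatched ones gives
\[
\max(u-1,0)\,g_{I_0,J_\pi\setminus J_0}(u)\,g_{J_0,I_\pi\setminus I_0}(u).
\]
So \eqref{eq:off} equals, up to $o(1)$, the sum of the remaining terms of \eqref{eq:CIJ}. As $\eps$ was arbitrary, Proposition~\ref{prop:primes} follows, and Theorem~\ref{thm:main} is proved. \qed

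\section{The random matrix model}\label{sect:rmt}

Let $U$ be a Haar-distributed $N\times N$ unitary matrix. The model for $W_f$ in \cite[\S6]{HR} is
\[
Z_f(U)=\frac1N\sum_{n\in\mathbb Z}\wh f\Big(\frac nN\Big)\Tr U^n .
\]

\begin{thm}\label{thm:rmt}
Let $m\geq4$, and let $f$ be admissible with $\supp\wh f\subseteq[-4/m,4/m]$. Then
\[
\lim_{N\to\infty}\E\big\{(Z_f-\wh f(0))^m\big\}=C_m(f).
\]
\end{thm}

\begin{proof}
Put $\Phi_N(z)=N^{-1}\sum_n\Phi(n/N)z^n$, and write $\exp(-y\Phi_N(z))=\sum_n\beta_n(y)z^n$. The expectation of $\exp(y(Z_f-\wh f(0)))$ is a Toeplitz determinant. Since $\Phi_N(1/z)=-\Phi_N(z)$, the identity of Geronimo and Case \cite{GC} and Borodin and Okounkov \cite{BO} takes the form
\[
\E\big\{e^{y(Z_f-\wh f(0))}\big\}=\exp\Big(\frac{y^2}{N^2}\sum_{n\geq1}n\wh f\Big(\frac nN\Big)^2\Big)\det(1-\mathsf H\mathsf H^T),
\]
where $\mathsf H=(\beta_{i+l}(y))_{i\geq N,\,l\geq1}$.

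The Laurent polynomial $\Phi_N^j$ has no terms of degree above $N$ unless $j\geq j_0:=\lfloor m/4\rfloor+1$. So for fixed $N$, the Hilbert--Schmidt norm of $\mathsf H$ is $O(|y|^{j_0})$ as $y\to0$. Since $4j_0>m$, it follows that
\[
\det(1-\mathsf H\mathsf H^T)=1-\sum_{n>N}(n-N)\beta_n(y)^2+O(|y|^{m+1}).
\]
The coefficient of $z^n$ in $\Phi_N^j$ is a Riemann sum, equal to $N^{-1}(\Phi^{*j}(n/N)+o(1))$ uniformly in $n>N$. Taking the coefficient of $y^m/m!$ and letting $N\to\infty$ gives \eqref{eq:Cm}.
\end{proof}

\section{Application: the first non-Gaussian moment}\label{sect:application}

\begin{thm}\label{thm:nonGaussian}
Let $f\neq0$ be admissible, with $\alpha=\max\supp\wh f<1/12$. Put $k=\lfloor1/\alpha\rfloor+1$ and $g=\wh f\,\one_{(0,\infty)}$. There is a set of primes of relative density one along which
\[
\aveq{(W_f-\wh f(0))^m}\to\mathcal G_m\qquad(1\leq m<2k),
\]
while
\[
\aveq{(W_f-\wh f(0))^{2k}}\to\mathcal G_{2k}-\binom{2k}k\int_1^\infty(u-1)g^{*k}(u)^2\,du<\mathcal G_{2k}.
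\]
Along no subsequence of these primes does $W_f$ converge in distribution to a normal variable.
\end{thm}

\begin{proof}
We have $k\geq13$. If $k=13$ then $\alpha<1/12=\alpha_{2k}$. If $k>13$ then $\alpha\leq1/(k-1)<\alpha_{2k}$. As $\alpha_m$ decreases with $m$, Theorem~\ref{thm:main} applies for $7\leq m\leq2k$, and \eqref{eq:HR} covers $m\leq6$. By Markov's inequality these finitely many moments converge along one set of primes of relative density one.

For $j<k$ the function $\Phi^{*j}$ vanishes on $(1,\infty)$. So the sum in \eqref{eq:Cm} is zero for $m<2k$, and for $m=2k$ only the term $l=0$, $j=j'=k$ survives. If $k$ numbers in $[-\alpha,\alpha]$ have sum $u>1\geq(k-1)\alpha$, then all of them are positive. Hence $\Phi^{*k}(u)=g^{*k}(u)$ for $u>1$. By Titchmarsh's convolution theorem \cite{Tit}, $\max\supp g^{*k}=k\alpha>1$, so the integral is positive.

Finally, $W_f$ is real by the explicit formula, and its $2k$-th moments along these primes are bounded. So any limiting distribution has mean $\wh f(0)$ and variance $\sigma^2$. By Fatou's lemma its centered $2k$-th moment is less than $\mathcal G_{2k}$, so it is not normal.
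\end{proof}

\begin{remark}
Taking $\alpha$ just above $1/k$ shows that, for even $m=2k\geq26$, the range $2/m$ in \eqref{eq:HR} cannot be enlarged. The same computation with Theorem~\ref{thm:main} shows this for every even $m\geq8$.
\end{remark}

\end{document}
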